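\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tc}{\mathrm{t}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}

\title[Counting Points in Translations]{Counting Points in Translations: Uniqueness among Closed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
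Strengthening a theorem of Freyer and Hofst\"atter, it is shown that the function $\tc_K(v)=|(K-v)\cap\ZZ^n|$ determines a convex body $K$, up to integer translation, among \emph{all closed subsets} of $\RR^n$. The same holds with $\ZZ^n$ replaced by any point set of subexponential growth. The growth condition is optimal for $n\geq4$, and it is not needed if both sets are convex. The shape of a full-dimensional body is still determined if $\tc_K$ is unknown on a set of $(n-1)$-dimensional measure zero. Among convex bodies, almost all values of $\tc_K$ suffice unless $K$ touches one of its integer translates along a facet, and for $n\geq3$ they suffice for every smooth body.
\end{abstract}

\maketitle

\section{Introduction}

For a set $A\subset\RR^n$ and a non-empty, locally finite set $\Lambda\subset\RR^n$, let
\[
\tc^\Lambda_A(v)=|(A-v)\cap\Lambda|=\sum_{\lambda\in\Lambda}\eins_{A-\lambda}(v),\qquad v\in\RR^n.
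\]
Following \cite{FH}, we call this function the \emph{translation count} of $A$, and we write $\tc_A$ if $\Lambda=\ZZ^n$. It does not change when $A$ is moved by a \emph{period} of $\Lambda$, that is, by a vector $z$ with $\Lambda+z=\Lambda$.

Alhajjar \cite{Alh} and Higashitani, Murai and Yoshinaga \cite{HMY} proved that a rational polytope is determined among rational polytopes by its translation count, up to integer translation. This was recently extended to convex bodies, that is, to non-empty compact convex sets \cite[Thm.~A]{FH}.

\begin{theorem}[Freyer, Hofst\"atter]\label{thm:FH}
Two convex bodies $K,L\subset\RR^n$ with $\tc_K=\tc_L$ differ by an integer translation.
\end{theorem}

For the related problem in which real dilates are also available, see \cite{RN}.

Some assumption on $L$ is needed, because moving any part of $K$ far away by an integer vector preserves the count. Our first main result says that it is enough for $L$ to be closed. The lattice is not needed either. We say that $\Lambda$ has \emph{subexponential growth} if $\sum_{\lambda\in\Lambda}e^{-\eps|\lambda|}<\infty$ for every $\eps>0$. This holds for every uniformly discrete set.

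\begin{MainTheorem}\label{A}
Let $\Lambda\subset\RR^n$ be a non-empty set of subexponential growth, let $K\subset\RR^n$ be a convex body, and let $L\subset\RR^n$ be any closed set. If $\tc^\Lambda_K=\tc^\Lambda_L$, then $L=K+z$ for a period $z$ of $\Lambda$.
\end{MainTheorem}

The theorem is new already for $\Lambda=\ZZ^n$. Here $L$ is not assumed to be bounded or connected, or to have any regularity. The convexity of $K$ cannot be dropped as well. For the star-shaped polygon $P=([0,2]\times[0,1])\cup([0,1]\times[0,2])$, both $\tc_P(v)$ and $\tc_{-P}(v)$ equal $3$, $5$ or $8$ according as $v$ has $0$, $1$ or $2$ integer coordinates.

Our second result clarifies the role of the growth condition.

\begin{MainTheorem}\label{B}
\leavevmode
\begin{enumerate}
\item[(i)] If $L$ is also a convex body, then Theorem~\ref{A} holds for every non-empty locally finite set $\Lambda$.
\item[(ii)] Let $n\geq4$ and $\eps>0$. There are a set $\Lambda\subset\RR^n$ with $O(e^{\eps r})$ points of norm at most $r$, a polytope $K$, and a disconnected compact set $L$ such that $\tc^\Lambda_K=\tc^\Lambda_L$.
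\end{enumerate}
\end{MainTheorem}

We do not know whether Theorem~\ref{A} needs a growth condition for $n=2,3$.

Next, we ask how many values of the count may be missing. As observed in \cite{FH}, the counts of $[0,1]\times[0,2]$ and $[0,2]\times[0,1]$ differ only on finitely many lines modulo $\ZZ^2$. No exceptional set of smaller dimension can hide the shape of $K$. We write $\haus^k$ for $k$-dimensional Hausdorff measure.

\begin{MainTheorem}\label{C}
Let $\Lambda$, $K$, $L$ be as in Theorem~\ref{A}, with $\dim K=n$. If $\tc^\Lambda_K=\tc^\Lambda_L$ outside a set of $\haus^{n-1}$-measure zero, then the closure of the interior of $L$ is a translate of $K$.
\end{MainTheorem}

Finally, we consider convex bodies with $\tc_K=\tc_L$ Lebesgue almost everywhere. Equivalently, the Fourier transforms of $\eins_K$ and $\eins_L$ agree on $\ZZ^n$. For polytopes, Lev and Liu \cite{LL} characterized this relation by Hadwiger functionals. Asipchuk and Robins \cite{AR} showed that it does not force congruence, even for centrally symmetric bodies that are not multi-tilers. They also proved uniqueness up to integer translation when neither set contains two points that are congruent modulo $\ZZ^n$. The next theorem has no such restriction on size. A body is \emph{smooth} if each boundary point has only one outer unit normal.

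\begin{MainTheorem}\label{D}
Let $n\geq2$ and let $K,L\subset\RR^n$ be convex bodies with $\dim K=n$ and $\tc_K=\tc_L$ almost everywhere.
\begin{enumerate}
\item[(i)] If $\dim(K\cap(K+z))\neq n-1$ for all $z\in\ZZ^n$, then $L$ is a translate of $K$.
\item[(ii)] If $K$ is strictly convex, or if $K$ is smooth and $n\geq3$, then $L=K+z$ for some $z\in\ZZ^n$.
\end{enumerate}
\end{MainTheorem}

Part (i) applies whenever $K$ has no two parallel facets. It also applies whenever $\bd(K-K)$ contains no lattice point, and hence to the dilates $rK$ of an arbitrary full-dimensional body for all $r$ outside a locally finite subset of $(0,\infty)$. In Theorems~\ref{C} and~\ref{D}(i) the translation need not be integral, see Remark~\ref{rem:triangle}. In the plane we obtain a characterization, which also shows that the smooth case of (ii) fails for $n=2$.

\begin{MainCorollary}\label{E}
For a two-dimensional convex body $K\subset\RR^2$, the following are equivalent.
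\begin{enumerate}
\item[(a)] For every lattice $\Gamma$ of rank $2$, each convex body $L$ with $\tc^\Gamma_K=\tc^\Gamma_L$ almost everywhere is a translate of $K$.
\item[(b)] $K$ has no two parallel edges.
\end{enumerate}
\end{MainCorollary}

The idea of reading surface area from the jumps of the count comes from \cite{HMY,FH}, where it is combined with Minkowski's uniqueness theorem. The cancellation between opposite facets is familiar from the theory of multi-tilings, see \cite{LL}. We replace Minkowski's theorem by the Wulff inequality: the count forces $L$ to have the volume of $K$ and no larger anisotropic perimeter. Theorem~\ref{thm:FH} is not used.

\subsection*{Outline}
Section~\ref{sec:prelim} collects facts on boundaries, perimeters and the Euler characteristic. Theorems~\ref{A} and~\ref{C} are proved in Section~\ref{sec:unique}, and Theorem~\ref{B} in Section~\ref{sec:growth}. Section~\ref{sec:ae} contains the proofs of Theorem~\ref{D} and Corollary~\ref{E}.

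\section{Preliminaries}\label{sec:prelim}

For a convex body $K$, we denote by $h_K$ its support function, by $K_u$ its support set in direction $u$, and by $S_K$ its surface area measure. The one-sided directional derivative of $h_K$ at $u\neq0$ is $h_{K_u}$ \cite[Thm.~1.7.2]{Sch}.

\subsection{Boundary structures}\label{sec:boundary}
Let $(K_i)$ be a locally finite family of full-dimensional convex bodies in $\RR^k$, $k\geq1$. Put $f=\sum_i\eins_{K_i}$ and $\Sigma=\bigcup_i\bd K_i$. The set $\Sigma$ is closed and has locally finite $\haus^{k-1}$-measure, and $f$ is locally constant outside $\Sigma$. Let $b(x,u)$ be the number of indices $i$ such that $x\in\bd K_i$ and $u$ is the only outer unit normal of $K_i$ at $x$.

We call $x\in\Sigma$ \emph{ordinary} with \emph{axis} $u$ if every $K_i$ with $x\in\bd K_i$ has a unique outer unit normal at $x$, and this normal is $u$ or $-u$.

\begin{lemma}\label{lem:cones}
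$\haus^{k-1}$-almost every $x\in\Sigma$ is ordinary. If $x$ is ordinary with axis $u$ and $0<\eta<1$, then for all small $r>0$ the open convex sets
\[
C^\pm=\{y:|y-x|<r,\ \pm\pair{y-x}{u}>\eta|y-x|\}
\]
are disjoint from $\Sigma$, and $f=f(x)-b(x,\pm u)$ on $C^\pm$.
\end{lemma}

\begin{proof}
Almost every boundary point of a convex body has a unique normal \cite[Thm.~2.2.5]{Sch}. Two rectifiable sets have the same tangent space almost everywhere on their intersection \cite[Prop.~10.5]{Mag}. This gives the first claim.

If $u$ is the unique normal of $K_i$ at $x$, then the closed tangent cone is a half-space. So for small $r$, the body $K_i$ misses $C^+$ and contains $C^-$ in its interior. The roles are reversed for the normal $-u$. The remaining indicator functions are constant near $x$.
\end{proof}

\subsection{Sets of finite perimeter}
For a set $E\subset\RR^k$ of locally finite perimeter, $\partial^*E$ denotes the reduced boundary and $\nu_E$ the outer unit normal. Thus $D\eins_E=-\nu_E\,\haus^{k-1}|_{\partial^*E}$. We use three standard facts, see \cite[Ch.~5]{EG}.
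\begin{itemize}
\item If the points at which $E$ has neither density $0$ nor density $1$ form a set of locally finite $\haus^{k-1}$-measure, then $E$ has locally finite perimeter.
\item For $x\in\partial^*E$, the sets $(E-x)/r$ converge in $L^1_{\mathrm{loc}}$ to the half-space with outer normal $\nu_E(x)$ as $r\searrow0$.
\item Every $g\in BV(\RR^k)$ satisfies the Sobolev inequality $\|g\|_{k/(k-1)}\leq c_k|Dg|(\RR^k)$, with the $L^\infty$-norm on the left if $k=1$.
\end{itemize}

\begin{theorem}[Wulff inequality, \cite{Tay,FM}; see also \cite{FMP}]\label{thm:wulff}
Let $K\subset\RR^k$ be a convex body with $0$ in its interior. If $E$ has finite perimeter and $0<\vol(E)<\infty$, then
\[
\int_{\partial^*E}h_K(\nu_E)\,\mathrm d\haus^{k-1}\geq k\vol(K)^{1/k}\vol(E)^{(k-1)/k}.
\]
Equality holds if and only if $E$ agrees up to a null set with $rK+v$ for some $r>0$ and $v\in\RR^k$.
\end{theorem}

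For $k=1$ this is immediate, since $E$ is then a finite union of intervals up to a null set.

The next lemma is the place where closedness enters. It uses Sierpi\'nski's theorem \cite{Sie}: if a segment is partitioned into countably many closed sets, then only one of them is non-empty.

\begin{lemma}\label{lem:compare}
In the setting of Section~\ref{sec:boundary}, let $(L_j)$ be a countable family of closed sets with $\sum_j\eins_{L_j}=f$ outside a set $N$, where $\haus^{k-1}(N)=0$. Then each $L_j$ has locally finite perimeter. Moreover, for $\haus^{k-1}$-almost every $x$ and every unit vector $w$,
\[
|\{j:x\in\partial^*L_j,\ \nu_{L_j}(x)=w\}|\leq b(x,w).
\]
\end{lemma}

\begin{proof}
Put $J(x)=\{j:x\in L_j\}$. Let $C$ be an open convex set disjoint from $\Sigma$, so that $f$ has a constant value $c$ on $C$. A segment $S\subset C\setminus N$ is partitioned by the closed sets $S\cap\bigcap_{j\in J}L_j$ with $|J|=c$. Hence $J(\cdot)$ is constant on $S$.

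For $x\in C\setminus N$, the radial projection from $x$ maps $N$ to a null set of the sphere. So $[x,y]$ misses $N$ for almost every $y\in C$. Joining two points of $C\setminus N$ to a common $y$ shows that $J(\cdot)$ has a constant value $J_C$ on $C\setminus N$. In particular, each $L_j$ has density $0$ or $1$ at every point outside $\Sigma$. Thus it has locally finite perimeter, and $\partial^*L_j\subset\Sigma$.

Now let $x\notin N$ be ordinary with axis $u$, and put $J^\pm=J_{C^\pm}$. These sets do not depend on $\eta$ and $r$, since any two cones on the same side overlap. As $\eta$ is arbitrarily small, $(L_j-x)/r$ converges
\begin{itemize}
\item to the half-space with outer normal $u$, if $j\in J^-\setminus J^+$;
\item to the half-space with outer normal $-u$, if $j\in J^+\setminus J^-$;
\item to $\emptyset$ or $\RR^k$ otherwise.
\end{itemize}
Since the $L_j$ are closed, $J^+\cup J^-\subset J(x)$. By Lemma~\ref{lem:cones},
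\[
|J^-\setminus J^+|\leq|J(x)|-|J^+|=f(x)-\bigl(f(x)-b(x,u)\bigr)=b(x,u).
\]
In the same way, $|J^+\setminus J^-|\leq b(x,-u)$.
\end{proof}

\subsection{The Euler characteristic}
For finitely many convex bodies $A_i$ and real numbers $c_i$, the existence of the Euler characteristic \cite[Thm.~I.7.4]{Bar} means that
\begin{equation}\label{eq:euler}
\sum_ic_i\eins_{A_i}=0\quad\Longrightarrow\quad\sum_ic_i=0.
\end{equation}
The following consequence is classical for finite families.

\begin{lemma}\label{lem:faces}
Let $(A_i)$ be a locally finite family of convex bodies with $\sum_ic_i\eins_{A_i}=0$. Then $\sum_ic_i\eins_{(A_i)_u}=0$ for every $u\neq0$.
\end{lemma}

\begin{proof}
Fix $x$, and let $B$ be a closed ball about $x$ that meets only those $A_i$ which contain $x$. Put $B_s=\{y\in B:\pair{u}{y-x}\geq s\}$. Multiplying by $\eins_{B_s}$ and using \eqref{eq:euler}, we see that the $c_i$ with $A_i\cap B_s\neq\emptyset$ sum to zero. For $s=0$ these are the indices with $x\in A_i$. For small $s>0$ they are the indices with $x\in A_i\setminus(A_i)_u$. Subtracting the two sums gives the claim.
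\end{proof}

We also need a theorem of Ewald, Larman and Rogers \cite{ELR}: almost every direction is parallel to no segment in the boundary of a given full-dimensional convex body.

\begin{lemma}\label{lem:positive}
Let $K\subset\RR^k$ be a full-dimensional convex body, and let $c:\RR^k\to\RR$ have locally finite support. If $g=\sum_yc(y)\eins_{K-y}$ is non-negative everywhere and zero almost everywhere, then $c=0$.
\end{lemma}

\begin{proof}
Choose $e\neq0$ parallel to no segment in $\bd K$. Put $K'=K+[0,e]$ and $g'=\sum_yc(y)\eins_{K'-y}$.

The function $g$ is locally constant, hence zero, outside the boundaries of the sets $K-y$ with $c(y)\neq0$. A line parallel to $e$ meets each of these boundaries at most twice. So $g$ has finite support on every segment $S=[x-e,x]$. Applying \eqref{eq:euler} to the two expressions
\[
\sum_yc(y)\eins_{(K-y)\cap S}=\sum_{p\in S}g(p)\eins_{\{p\}}
\]
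gives $g'(x)=\sum_{p\in S}g(p)$. Hence $g'\geq0$, and $g'\geq g(x)$ on $x+[0,e]$ for every $x$. Furthermore, the convolutions satisfy $g'*\eins_K=g*\eins_{K'}=0$. So $g'=0$ almost everywhere, and $K'$ satisfies the hypotheses of the lemma.

Perform this step $k$ times, with linearly independent vectors $e$. The resulting function vanishes almost everywhere and is at least $g(x)$ on a full-dimensional parallelepiped with vertex $x$. Thus $g=0$. Lemma~\ref{lem:faces}, for a direction $u$ in which $K_u$ is a point, now gives $c=0$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

In this section, $\Lambda$ has subexponential growth, $K$ is a convex body of dimension $k$, and $L$ is closed. We first find a translate of $K$ inside $L$, and then determine its position.

\subsection{The shape}

\begin{proposition}\label{prop:shape}
Let $k\geq1$. Suppose that $\tc^\Lambda_K=\tc^\Lambda_L$ everywhere, or that $k=n$ and equality holds outside an $\haus^{n-1}$-null set. Then there is $v\in\RR^n$ with
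\[
K+v\subset L\qquad\text{and}\qquad\haus^k(L\setminus(K+v))=0.
\]
\end{proposition}

\begin{proof}
Translating both sets, we may assume that $0$ is in the relative interior of $K$. Let $V$ be the linear hull of $K$ and put $\kappa=\haus^k(K)$. Let $\mathcal A$ be the countable family of translates of $V$ by elements of the group generated by $\Lambda$.

The flats in $\mathcal A$ cover $L$. This is trivial for $k=n$. Otherwise, for $x\in L$ and $\lambda\in\Lambda$ we have $\tc^\Lambda_K(x-\lambda)\geq1$, so $x\in K+\lambda-\Lambda$.

In each $A\in\mathcal A$, apply Lemma~\ref{lem:compare} to the bodies $K-\lambda$ contained in $A$ and to the closed sets $(L-\lambda)\cap A$. It follows that every $L\cap A$ has locally finite perimeter within $A$. For $M\in\{K,L\}$ define the Borel measures
\[
\mu_M=\haus^k|_M,\qquad
\sigma_M=\sum_{A\in\mathcal A}h_K(\nu_{M\cap A})\,\haus^{k-1}|_{\partial^*(M\cap A)},
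\]
where boundaries and normals are taken within $A$. The total masses of $\mu_K$ and $\sigma_K$ are $\kappa$ and $k\kappa$. The hypothesis and Lemma~\ref{lem:compare} give
\begin{equation}\label{eq:periodized}
\sum_{\lambda\in\Lambda}\mu_L(\cdot+\lambda)=\sum_{\lambda\in\Lambda}\mu_K(\cdot+\lambda),\qquad
\sum_{\lambda\in\Lambda}\sigma_L(\cdot+\lambda)\leq\sum_{\lambda\in\Lambda}\sigma_K(\cdot+\lambda).
\end{equation}

\emph{Step 1: Averaging.} For $0<\eps\leq1$ let
\[
W_\eps(y)=\sum_{\lambda\in\Lambda}e^{-\eps|y-\lambda|}\Big/\sum_{\lambda\in\Lambda}e^{-\eps|\lambda|}.
\]
Then $W_\eps(0)=1$ and $W_\eps(y)\leq e^{\eps|y-y'|}W_\eps(y')$ for all $y,y'$. So $W_\eps$ is locally Lipschitz with local Lipschitz constant at most $\eps W_\eps$, and $W_\eps\to1$ locally uniformly as $\eps\searrow0$. Integrating $e^{-\eps|x|}$ against \eqref{eq:periodized} yields
\begin{equation}\label{eq:weighted}
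\int W_\eps\,\mathrm d\mu_L=\int W_\eps\,\mathrm d\mu_K,\qquad
\int W_\eps\,\mathrm d\sigma_L\leq\int W_\eps\,\mathrm d\sigma_K.
\end{equation}
By Fatou's lemma, $\mu_L(\RR^n)\leq\kappa$ and $\sigma_L(\RR^n)\leq k\kappa$.

\emph{Step 2: No volume is lost at infinity.} Let $\rho>0$ be the minimum of $h_K$ on the unit sphere of $V$. By the product rule within each $A$ and by \eqref{eq:weighted},
\[
\sum_{A\in\mathcal A}|D(W_\eps\eins_{L\cap A})|(A)\leq\frac1\rho\int W_\eps\,\mathrm d\sigma_K+\eps\int W_\eps\,\mathrm d\mu_K.
\]
The right-hand side is bounded independently of $\eps$. The Sobolev and triangle inequalities therefore bound the norm of $W_\eps$ in $L^{k/(k-1)}(\mu_L)$ by a constant $C$. By H\"older's inequality,
\[
\int_{|y|>r}W_\eps\,\mathrm d\mu_L\leq C\,\mu_L(\{|y|>r\})^{1/k},
\]
and this tends to $0$ as $r\to\infty$, uniformly in $\eps$. We may thus pass to the limit in the first part of \eqref{eq:weighted}, and obtain $\mu_L(\RR^n)=\kappa$.

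\emph{Step 3: The Wulff inequality.} The numbers $\kappa_A=\haus^k(L\cap A)$ sum to $\kappa$. Theorem~\ref{thm:wulff} gives
\[
k\kappa\geq\sigma_L(\RR^n)\geq\sum_{\kappa_A>0}k\,\kappa_A\,(\kappa/\kappa_A)^{1/k}\geq k\sum_A\kappa_A=k\kappa.
\]
So equality holds throughout. Hence exactly one $\kappa_A$ is positive, it equals $\kappa$, and the corresponding set $L\cap A$ agrees with a translate $K+v$ up to a null set. Since $L$ is closed, it contains $K+v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take $v$ from Proposition~\ref{prop:shape}. The part of the interior of $L$ outside $K+v$ is open and null, hence empty. So $L$ and $K+v$ have the same interior.
\end{proof}

\subsection{The position}

\begin{proof}[Proof of Theorem~\ref{A}]
First let $k=0$, say $K=\{0\}$. The sets $x-\Lambda$, $x\in L$, then partition $-\Lambda$. For $x,x'\in L$ and $\lambda\in\Lambda$, the point $x+x'-\lambda$ lies in both $x-\Lambda$ and $x'-\Lambda$. So $x=x'$. Thus $L$ is a single point, and this point is a period.

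Now let $k\geq1$. Take $v$ from Proposition~\ref{prop:shape}, and put $R=L\setminus(K+v)$ and $c=\eins_\Lambda-\eins_{\Lambda-v}$. Then
\[
\sum_yc(y)\eins_{K-y}=\tc^\Lambda_K-\tc^\Lambda_{K+v}=\tc^\Lambda_R.
\]
The right-hand side is non-negative and vanishes $\haus^k$-almost everywhere. Lemma~\ref{lem:positive}, applied in each $k$-dimensional flat parallel to $K$, gives $c=0$. Thus $v$ is a period, and $\tc^\Lambda_R=0$. As $\Lambda\neq\emptyset$, the set $R$ is empty.
\end{proof}

\section{Point sets of fast growth}\label{sec:growth}

\subsection{Two convex bodies}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
For $\lambda\in\Lambda$ we have $L\subset K+\lambda-\Lambda$. So $L$ is covered by finitely many translates of $K$, and the same holds with $K$ and $L$ exchanged. By convexity, their affine hulls are translates of one linear space $V$. We use induction on $\dim V$, the case $V=\{0\}$ being clear.

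Let $u\in V\setminus\{0\}$. By Lemma~\ref{lem:faces}, $\tc^\Lambda_{K_u}=\tc^\Lambda_{L_u}$. By induction, $L_u=K_u+z(u)$ for a period $z(u)$. If $\dim V=1$, then $K$ and $L-z(u)$ are nested segments with the same count, so they are equal.

Let $\dim V\geq2$. The periods form a locally finite set and $z(u)\in L-K$, so $z(u)$ takes only finitely many values. The directional derivative of $\phi=h_L-h_K$ at $u$ is $h_{L_u}-h_{K_u}=\pair{z(u)}{\cdot}$. Along a segment in $V\setminus\{0\}$, the function $\phi$ is therefore differentiable, and its derivative takes finitely many values. By Darboux's theorem, $\phi$ is affine on the segment. By continuity, $\phi$ is linear on $V$. Since $K$ and $L$ are parallel to $V$, we get $L=K+z$ for some $z$, and necessarily $z=z(u)$.
\end{proof}

\subsection{A counterexample of exponential growth}
The body $K$ will be a prism over a tetrahedron. We begin with some bookkeeping in $\RR^3$, with coordinates $(x_1,x_2,y)$. A translation by a vector in $\ZZ^2\times\{0\}$ is called \emph{horizontal}. The linear forms
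\[
\ell_1=x_1,\qquad\ell_2=y-x_1,\qquad\ell_3=x_2,\qquad\ell_4=-y-x_2
\]
sum to zero. For $c\in\ZZ^4$ put
\[
T_c=\{\ell_i\geq c_i\text{ for all }i\},\qquad H_c=\{c_i\leq\ell_i<c_i+1\text{ for all }i\}.
\]
We call $(a,b)=(c_1+c_2,\,-c_3-c_4)$ the \emph{type} of $c$, $T_c$ and $H_c$. Two sets $T_c$, or two sets $H_c$, of the same type are horizontal translates of each other.

For $a\leq b$, the set $T_c$ is a tetrahedron (a point if $a=b$) on which $y$ ranges over $[a,b]$. The set $H_c$ is non-empty exactly if $0\leq b-a\leq3$. We then call the type \emph{small} and $H_c$ a \emph{cell}. The cells partition $\RR^3$, and $H_c$ is relatively open in $T_c$. Since $T_c$ is the union of the $H_{c'}$ with $c'\geq c$, it contains
\begin{equation}\label{eq:cellcount}
(a'-a+1)_+\,(b-b'+1)_+
\end{equation}
cells of any given small type $(a',b')$.

Let $\mathcal M$ be the free abelian group on the small types. An integer combination $F$ of indicator functions of cells has a \emph{class} $[F]\in\mathcal M$, obtained by replacing each cell by its type. For a finite union of cells $A$ we write $[A]=[\eins_A]$, and we write $\Delta(a,b)$ for the class of a set $T_c$ of type $(a,b)$. The automorphism $\tau$ of $\mathcal M$ sends $(a,b)$ to $(a+1,b+1)$.

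Fix a large integer $h$. Let $\mathcal M_0\subset\mathcal M$ be generated by the small types with $1\leq a\leq b\leq h-1$. By \eqref{eq:cellcount}, the corresponding classes $\Delta(a,b)$ arise from these types by a unitriangular transformation, so they also generate $\mathcal M_0$.

For a compact union of cells $Q$, let $\mathcal S(Q)\subset\mathcal M$ be the additive monoid generated by the classes of compact unions of cells contained in $Q$.

\begin{lemma}\label{lem:base}
If $h$ is large enough, there are a disconnected compact union of cells $Q$ and an element $g\in\mathcal M$ with the following properties.
\begin{enumerate}
\item[(a)] $\Delta(0,h)-\tau g-\tau^{-1}g\in\mathcal M_0$.
\item[(b)] For each $X\in\mathcal M_0$, we have $jg+X\in\mathcal S(Q)$ for all sufficiently large $j$.
\item[(c)] $\Delta(0,h)=[Q]+[U_1]+\dots+[U_R]$, where the $U_j$ are cells, not necessarily distinct, that are contained in $Q$ and relatively open in $Q$.
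\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq a\leq h-4$, fix a tetrahedron $T^a$ of type $(a,a+3)$. A \emph{chain} is a union $\bigcup_{i=1}^r(T^a+w_i)$ of horizontal translates, where $w_1=0$ and all steps $\delta_i=w_{i+1}-w_i$ lie in $\ZZ_{\geq0}^2$. The indices of the translates that contain a given point are consecutive. So the indicator function of a chain is the sum of those of its members, minus those of the intersections of consecutive members. Writing $\delta_i=(\delta_i',\delta_i'')$, the class of the chain is therefore
\begin{equation}\label{eq:chain}
r\,\Delta(a,a+3)-\sum_{i=1}^{r-1}\Delta(a+\delta_i',\,a+3-\delta_i'').
\end{equation}

Put $k_1=k_{h-4}=h-2$, and $k_a=1$ for all other $a$. Put $d_1=(0,1)$, and $d_a=(1,0)$ for $a>1$. Let $G_a$ be the chain with $k_a$ members and all steps equal to $d_a$. Let $g_a=[G_a]$ and $g=\sum_ag_a$. Finally, let
\[
Q_a=G_a\cup\bigl(T^a+(k_a-1)d_a+\{0,1,2,3\}^2\bigr).
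\]
We define $Q$ as a disjoint union of horizontal translates of $Q_1,\dots,Q_{h-4}$ and of one set $T_c$ of each small type $(a,b)$ with $0\leq a\leq b\leq h$.

(a) By \eqref{eq:chain}, $\tau g_{h-4}=(h-2)\Delta(h-3,h)-(h-3)\Delta(h-2,h)$. By \eqref{eq:cellcount}, this class contains each small type $(a',h)$ exactly $a'+1$ times, as does $\Delta(0,h)$. In the same way, $\tau^{-1}g_1$ and $\Delta(0,h)$ agree on the types $(0,b')$. All other classes $\tau^{\pm1}g_a$ lie in $\mathcal M_0$. This proves (a).

(b) The monoid $\mathcal S(Q)$ contains every $g_a$ and each generator $\Delta(a',b')$ of $\mathcal M_0$. Given such a generator, choose $a$ with $[a',b']\subset[a,a+3]$. Take $k_a$ chains with $k_a+1$ members each. Let all their steps be $d_a$, except for the last step of one chain, which is $(a'-a,\,a+3-b')$. Each of these chains lies in $Q_a$. Together they have $k_a(k_a+1)$ members and $k_a^2-1$ steps besides the exceptional one. By \eqref{eq:chain}, their classes sum to
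\[
(k_a+1)g_a-\Delta(a',b').
\]
So this element lies in $\mathcal S(Q)$, and (b) follows by writing $X$ in terms of the generators.

(c) Let $(a',b')$ be a small type with $0\leq a'\leq b'\leq h$; no other types occur in $Q$. It occurs $(a'+1)(h-b'+1)\geq h-2$ times in $\Delta(0,h)$. The chain $G_{h-4}$ has only cells with $h-4\leq a'\leq b'\leq h-1$, namely $(a'+2)(h-b')$ of each such type. This is at least $h-7$ fewer than in $\Delta(0,h)$. The same holds for $G_1$, which involves different types. The rest of $Q$ has at most $C$ cells of each type, where $C$ does not depend on $h$.

Hence $\Delta(0,h)-[Q]$ has non-negative coefficients for large $h$. Each type is represented by the cell $H_c$ of one of the isolated components $T_c$ of $Q$, and this cell is relatively open in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
Take $h$, $Q$, $g$ and $U_1,\dots,U_R$ from Lemma~\ref{lem:base}. For an integer $q\geq3$, to be chosen, write $\equiv$ for congruence modulo $(\tau+\tau^{-1}-q)\mathcal M$. By (a),
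\[
\Delta(0,h)\equiv qg+X
\]
with $X\in\mathcal M_0$ independent of $q$. To the types in $[Q]$ with $b=h$ we apply $1\equiv q\tau^{-1}-\tau^{-2}$, and to those with $a=0$ we apply $1\equiv q\tau-\tau^2$. This gives
\[
-(R+1)[Q]\equiv qY+Y'
\]
with $Y,Y'\in\mathcal M_0$ independent of $q$. Consequently,
\[
(m+1)\Delta(0,h)-(R+1)[Q]\equiv q(mg+Y)+\bigl(qg+(m+1)X+Y'\bigr).
\]
By (b), we can first choose $m\geq1$ and then $q$ so that both brackets on the right lie in $\mathcal S(Q)$. So there is a finite sum $\Psi$ of indicator functions of compact unions of cells in $Q$ with
\begin{equation}\label{eq:psi}
[\Psi]\equiv(m+1)\Delta(0,h)-(R+1)[Q].
\end{equation}

Let $T$ be a tetrahedron of type $(0,h)$. In $\RR^4=\RR^3\times\RR$ define $K=T\times[0,m]$ and
\[
L=\{(x,s):x\in Q,\ -\Psi(x)\leq s\leq R\}\setminus\bigcup_{j=1}^RU_j\times(j-1,j).
\]
The set $L$ is compact, because $\Psi$ is upper semicontinuous and each $U_j$ is relatively open in $Q$. It is disconnected, because it projects onto $Q$.

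The fibre of $L$ over $x\in\RR^3$ is a disjoint union of closed intervals, possibly points, with integer endpoints. Their number and total length are
\[
\chi=\eins_Q+\sum_j\eins_{U_j},\qquad\ell=\Psi+R\,\eins_Q-\sum_j\eins_{U_j}.
\]
By (c) and \eqref{eq:psi}, we have $[\chi]=\Delta(0,h)$ and $[\ell]\equiv m\Delta(0,h)$. For $K$, the corresponding classes are $\Delta(0,h)$ and $m\Delta(0,h)$.

Define positive integers $N_k$, $k\in\ZZ$, by $N_0=N_1=1$ and $N_{k+1}+N_{k-1}=qN_k$. Put
\[
\Lambda=\bigcup_{k\in\ZZ}\ZZ^2\times\{k\}\times\tfrac1{N_k}\ZZ.
\]
For a function $F$ on $\RR^3$, let $\overline F$ be the sum of its horizontal translates. For combinations of cells, $\overline F$ depends only on $[F]$. Counting fibre by fibre gives
\[
\tc^\Lambda_L(v)=\sum_{k\in\ZZ}N_k\,\overline\ell(v_1,v_2,v_3+k)+\sum_{k:\,N_kv_4\in\ZZ}\overline\chi(v_1,v_2,v_3+k),
\]
and the same formula holds for $K$. The second sum depends only on $[\chi]$. By the recurrence for $N_k$, the first sum depends only on $[\ell]$ modulo $(\tau+\tau^{-1}-q)\mathcal M$. Hence $\tc^\Lambda_K=\tc^\Lambda_L$.

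Since $N_k\leq q^{|k|}$, the set $\Lambda$ grows at most exponentially. Dilating $\Lambda$, $K$ and $L$ by a large factor makes the rate smaller than $\eps$. For $n>4$, use $\Lambda\times\{0\}$ and multiply $K$ and $L$ by $[0,1]^{n-4}$.
\end{proof}

\section{Almost all translations}\label{sec:ae}

Let $K$ and $L$ be as in Theorem~\ref{D}. Integrating the counts over $[0,1)^n$ gives $\vol(L)=\vol(K)$, so $\dim L=n$.

Call a unit vector $u$ a \emph{contact direction} of $K$ if some intersection $K\cap(K+z)$, $z\in\ZZ^n$, has dimension $n-1$ and is orthogonal to $u$. There are only finitely many contact directions. Let $b_K$ and $b_L$ be the functions from Section~\ref{sec:boundary} for the integer translates of $K$ and of $L$, respectively.

\begin{lemma}\label{lem:contact}
For $\haus^{n-1}$-almost every $x$, we have $b_K(x,u)\leq b_L(x,u)$ for all $u$ that are not contact directions of $K$. In particular, $S_K\leq S_L$ outside the contact directions of $K$.
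\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cones} to the joint family of integer translates of $K$ and $L$. Outside the union of their boundaries, $\tc_K$ and $\tc_L$ are locally constant and hence equal. At an ordinary point $x$ with axis $u$, comparing values on $C^+$ and $C^-$ therefore gives
\[
b_K(x,u)-b_K(x,-u)=b_L(x,u)-b_L(x,-u).
\]
Suppose that $b_K(x,u)$ and $b_K(x,-u)$ are both positive. Then $x$ lies in an intersection $(K-z)\cap(K-z')$ that is contained in $x+u^\perp$. The intersections of dimension at most $n-2$ form an $\haus^{n-1}$-null set. Outside this set, $u$ must be a contact direction.

For any other $u$, either $b_K(x,u)=0$, or $b_K(x,-u)=0$ and so $b_K(x,u)\leq b_L(x,u)$. The last claim follows from
\[
S_K(\omega)=\int_{[0,1)^n}\sum_{u\in\omega}b_K(x,u)\,\mathrm d\haus^{n-1}(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
(i) There are no contact directions of $K$, so $S_K\leq S_L$. Let $L'$ be a translate of $L$ with $0$ in its interior. Then
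\[
\int h_{L'}\,\mathrm dS_K\leq\int h_{L'}\,\mathrm dS_L=n\vol(L)=n\vol(L')^{1/n}\vol(K)^{(n-1)/n}.
\]
By the equality case of Theorem~\ref{thm:wulff}, $K$ is a translate of $L'$.

(ii) If $K$ is strictly convex, then $L=K+v$ by (i). By Lemma~\ref{lem:contact}, there are $u$ and $z\in\ZZ^n$ such that the point $x$ with $K_u=\{x\}$ satisfies $x+z\in L_u=\{x+v\}$. So $v=z$.

Now let $K$ be smooth and $n\geq3$. Let $D$ be the finite set of contact directions of $K$ and of $L$. By Lemma~\ref{lem:contact} and symmetry, $S_K=S_L$ outside $D$.

Put $\phi=h_L-h_K$ and $Z=(L-K)\cap\ZZ^n$. For almost every $x\in\bd K$ with normal $u\notin D$, the lemma gives $z\in Z$ with $x+z\in L_u$, and thus $\phi(u)=\pair zu$. The Gauss map of $K$ is continuous and surjective, so these normals $u$ are dense in the sphere. By continuity,
\[
\phi(u)\in\{\pair zu:z\in Z\}\qquad\text{for all }u\in\RR^n.
\]
Consider the arrangement of hyperplanes $(z-z')^\perp$ with distinct $z,z'\in Z$. On each open chamber, $\phi$ agrees with a single function $\pair z\cdot$, by connectedness. It remains to show that adjacent chambers carry the same $z$, since then $L=K+z$.

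Suppose that two adjacent chambers carry $z$ and $z+y$ with $y\neq0$. By continuity, their common wall lies in $y^\perp$. Since $n\geq3$, the relative interior of the wall contains a unit vector outside $D$. On a small open spherical cap $U$ about this vector, with $U\cap D=\emptyset$, the function $\phi$ differs from $h_{[0,y]}$ or from $-h_{[0,y]}$ by a linear function. So for a suitable labelling $\{M,M'\}=\{K,L\}$, the support functions of $M'$ and $M+[0,y]$ agree on $U$ up to a linear function.

The support sets in directions from $U$, and hence the surface area measure on $U$, depend only on the support function on $U$. Fubini's theorem on the cylindrical part of $\bd(M+[0,y])$ then gives
\[
S_{M'}(U)=S_{M+[0,y]}(U)=S_M(U)+|y|\,S_{M|y^\perp}(U\cap y^\perp).
\]
Here the last measure is that of the orthogonal projection of $M$, taken within $y^\perp$. As $\phi$ is linear on $U\cap y^\perp$, we may replace $M|y^\perp$ by $K|y^\perp$. This projection is smooth, so its surface area measure is positive on non-empty open sets. Thus $S_{M'}(U)>S_M(U)$, contradicting $S_K=S_L$ on $U$.
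\end{proof}

\begin{proof}[Proof of Corollary~\ref{E}]
Condition (b) implies (a) by Theorem~\ref{D}(i), after a linear change of coordinates.

Conversely, suppose that $K$ has two parallel edges. Let $e\neq0$ be parallel to them and shorter than both. Then $K=C+[0,e]$ with the two-dimensional body $C=K\cap(K-e)$. Consider the norm
\[
w(p)=\max_{x,y\in C}\det(p,x-y).
\]
As $e'$ approaches $e$ along the curve $w(e')=w(e)$, the ratio $w(e)/|\det(e,e')|$ varies continuously and tends to infinity. Choose $e'$ so that this ratio is an integer $m$. Put $\Gamma=\ZZ e+\ZZ e'$ and $L=C+[0,e']$.

For almost every $v$, exactly $m$ lattice lines of $\Gamma$ parallel to $e$ meet $C-v$. Each of them meets $(K\setminus C)-v$ in a half-open segment that contains exactly one point of $\Gamma$. So $\tc^\Gamma_K=\tc^\Gamma_C+m$ almost everywhere, and the same holds for $L$. But $L$ is not a translate of $K$, since $[0,e']$ is not a translate of $[0,e]$.
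\end{proof}

We end with an example showing that finitely many missing values modulo $\ZZ^n$ can hide the position of $K$.

\begin{remark}\label{rem:triangle}
Let $a_1=(1,1)$, $a_2=(1,-2)$, $a_3=(-2,1)$, and consider the triangle $K=\{x:\pair{a_i}{x}\leq1,\ i=1,2,3\}$. Put $s(v)=3-\sum_i\lceil\pair{a_i}{v}\rceil$. The substitution $d_i=1-\lceil\pair{a_i}{v}\rceil-\pair{a_i}{z}$ shows that $\tc_K(v)$ counts the triples $d\in\ZZ_{\geq0}^3$ with sum $s(v)$ and with $d_1-d_2$ in a prescribed class modulo $3$.

Unless all $\pair{a_i}{v}$ are integers, we have $s(v)\in\{1,2\}$, and each class contains exactly $s(v)$ triples. The function $s$ has the period $v_0=(\frac13,\frac23)$. Hence $\tc_K$ and $\tc_{K+v_0}$ differ in at most three points modulo $\ZZ^2$, although $v_0\notin\ZZ^2$.
\end{remark}

\end{document}
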